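# Exact relaxation laws for Anderson and many-body localization under spatially correlated noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how spatially correlated classical noise erases a charge density wave in a disordered fermionic chain. Simulations have suggested that the density imbalance decays as a stretched exponential, on a time $t^*\sim h^2\xi^{0.9}$ set by the disorder strength $h$ and the noise correlation length $\xi$. We prove that at strong disorder $t^*$ is asymptotically proportional to $h^2/(1-e^{-1/\xi})$, so that the exponent of $\xi$ is exactly one. The prefactor and the scaling function are the same with and without weak interactions. The law holds for all $\xi$ in the Anderson chain, and up to correlation lengths beyond every power of $h$ in the interacting chain. For the Anderson chain at any disorder and noise strength, we prove that the integrated relaxation time is of order $\xi$ and that the imbalance decays as $t^{-3/2}$. We give a formula for the amplitude, show that it never vanishes, and evaluate the tail of the scaling function in closed form.

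## I. Introduction

How long a disordered quantum system remembers its initial state is a central question in the study of thermalization. Anderson localization (AL) and many-body localization (MBL) preserve this memory [1,2], and cold-atom experiments detect it through the imbalance between odd and even sites [3]. Noise eventually destroys it. For local dephasing, the decay of the imbalance has been described as a stretched exponential [4–7] and modelled by classical rate equations [5–7]. These equations were obtained perturbatively and tested numerically.

Marcantoni *et al.* [8] considered noise with a finite correlation length $\xi$. Their simulations gave a stretching exponent near $0.42$ and a relaxation time $t^*\sim h^2\xi^{0.9}$, using 80 sites without interactions and 6 sites with them. Ghosh and Žnidarič [9] later argued that, for local dephasing without interactions, the stretched exponential is transient. From numerics and an approximate description of the slow modes they identified a $t^{-3/2}$ tail, so this exponent is theirs. Related tails have been derived by mode-coupling and diagrammatic methods for classical random media [10] and closed diffusive systems [11]. Among rigorous results, Fröhlich and Schenker [12] proved diffusion for a localized particle under noise, with a diffusion constant proportional to a weak noise strength.

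In this work we determine the relaxation laws from the full Lindblad dynamics. We obtain the exact dependence of $t^*$ on $h$ and $\xi$ at strong disorder, for both AL and MBL. We also prove the algebraic tail of the Anderson chain, with its amplitude, for every disorder strength, noise strength and correlation length. To our knowledge, neither the tail nor the validity of the rate equations in the thermodynamic limit had been proved, even for local dephasing.

## II. The model

We use the model of Ref. [8]. On an open chain of even length $L$, the Hamiltonian is $H_0=T+U$, with $J>0$ and

$$
T=J\sum_k(c_k^\dagger c_{k+1}+\text{h.c.}),\qquad U=2\sum_kh_kn_k+V\sum_kn_kn_{k+1}.
$$

The $h_k$ are independent and uniform in $[-h,h]$, and $\mathbb E$ denotes their average. Noise-averaged observables evolve with the generator

$$
\mathcal LX=i[H_0,X]+\mathcal DX,\qquad \mathcal DX=\sum_{k,j}C_{kj}\Big(n_kXn_j-\tfrac12\{n_jn_k,X\}\Big),
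$$

where $C_{kj}=\gamma e^{-|k-j|/\xi}$. The odd sites are initially occupied (the Néel state), and the imbalance is $I(t)=\frac2L\sum_k(-1)^{k+1}\langle n_k\rangle_t$. For $0<\theta<1$, the relaxation time $t^*$ is the first time at which $I(t)=\theta$.

The relevant noise scales are

$$
\gamma_{kj}=\gamma(1-e^{-|k-j|/\xi}),\qquad \Gamma=\gamma(1-e^{-1/\xi}).
$$

They satisfy $\Gamma\le\gamma_{kj}\le\Gamma|k-j|$ for $k\ne j$.

We work in the occupation basis $|\eta\rangle$, in the Jordan–Wigner representation, and consider only operators that conserve particle number. With $\delta=\eta-\eta'$, the map $\mathcal D$ multiplies the matrix element $X_{\eta\eta'}$ by $-\Gamma_{\eta\eta'}$, where

$$
\Gamma_{\eta\eta'}=\tfrac12\sum_{k,j}C_{kj}\delta_k\delta_j=-\tfrac12\sum_{k,j}\gamma_{kj}\delta_k\delta_j .
$$

This equals $\Gamma$ for a nearest-neighbor hop. It lies in $[0,\Gamma\ell^3]$ if $\delta$ is supported on an interval of $\ell$ sites.

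## III. Correlated noise versus localization

We begin with the Anderson chain. Let $I_\infty(t)=\lim_{L\to\infty}\mathbb EI(t)$.

**Theorem 1.** *Let $V=0$, and let $J,h,\gamma,\xi$ be any positive numbers. As $t\to\infty$,*

$$
I_\infty(t)=\frac{\Sigma}{16\sqrt{\pi\bar r}}\;t^{-3/2}+O(t^{-5/3}),\tag{1}
$$

*where $\bar r$ and $\Sigma$, defined in Eq. (8), are finite and strictly positive. Moreover,*

$$
\frac{c(h/J)}{\Gamma}\le\int_0^\infty I_\infty(t)\,dt\le\frac{\frac83h^2+4J^2+\Gamma^2}{8J^2\Gamma},\tag{2}
$$

*with $c(h/J)>0$ independent of the noise.*

The decay is therefore never asymptotically a stretched exponential. Since $\Gamma\sim\gamma/\xi$ for large $\xi$, the integrated relaxation time is of order $\xi$ at every disorder strength.

We next allow interactions and take the disorder strong. Define

$$
\tau=\frac{h^2}{J^2\Gamma},\qquad u_k=\frac{h_k}h,\qquad g=\frac\Gamma h,\qquad v=\frac Vh .
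$$

Let $\mathcal G$ generate the classical process that exchanges $\eta_b$ and $\eta_{b+1}$ at rate

$$
w_b(\eta)=\frac{2}{g^2+[2(u_b-u_{b+1})+v(\eta_{b-1}-\eta_{b+2})]^2},\tag{3}
$$

with $\eta_0=\eta_{L+1}=0$. These are rates of the type proposed in Refs. [5–7], with $\Gamma$ as the dephasing rate. Let $I_{\rm cl}(s)$ be the imbalance of this process, started from the Néel state.

**Theorem 2.** *Assume $0<g\le1$ and one of the following:*

- *(A) $V=0$;*
- *(B) $V$ is arbitrary and $g\ge\exp[-\frac1{100}\ln^2(h/J)]$.*

*For each $S<\infty$, as $h/J\to\infty$,*

$$
\mathbb E\sup_{0\le s\le S}|I(s\tau)-I_{\rm cl}(s)|\to0 ,
$$

*uniformly in $L$, $\gamma$, $\xi$ and $V$.*

Let $F(s)$ be the limit of $\mathbb EI_{\rm cl}(s)$ as $L\to\infty$ at $g=v=0$. This function has no parameters.

**Theorem 3.** *The function $F$ is continuous and decreases strictly from $1$ to $0$. It satisfies*

$$
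\int_0^\infty F(s)\,ds=\frac13,\qquad F(s)\sim\frac{s^{-3/2}}{6\sqrt{3\pi}}\quad(s\to\infty).\tag{4}
$$

*Under (A) or (B), let $L\to\infty$, $h/J\to\infty$, $g\to0$ and $v\to0$, at any relative rates. Then $I(s\tau)\to F(s)$ uniformly on bounded intervals, and*

$$
t^*=\big(F^{-1}(\theta)+o(1)\big)\,\frac{h^2}{J^2\gamma\,(1-e^{-1/\xi})},\tag{5}
$$

*both in probability.*

Equation (5) covers the flat region at small $\xi$, the crossover and the power law seen in Ref. [8]. It also explains why AL and MBL show the same collapse. The local exponent of the right side is $1/[\xi(e^{1/\xi}-1)]$. This is close to $0.9$ at $\xi=5$ and tends to $1$.

At fixed $\gamma/J$, condition (B) admits every $\xi$ bounded by a fixed power of $h/J$, once $h/J$ is large. Its constant has not been optimized. Removing (B) would, on letting $\gamma\to0$, prove that the imbalance of the closed interacting chain persists for all times.

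Below, $K$ and $c$ denote positive constants that may change from line to line.

## IV. The non-interacting chain

### A. A resistance operator

Let $\mathsf H$ be the one-particle Hamiltonian, with hopping $J$ and potential $e_x=2h_x$. For $V=0$, the matrix $G_{xy}=\langle c_y^\dagger c_x\rangle$ obeys

$$
\dot G=\mathcal KG=-i[\mathsf H,G]-\hat\gamma G,\qquad(\hat\gamma G)_{xy}=\gamma_{xy}G_{xy}.
$$

On $\mathbb Z$, put $\sigma_x=\sigma_0(-1)^x$, where $\sigma_0$ is an independent fair sign. The pair $(e,\sigma)$ is then stationary. We use the Hilbert space of translation-covariant random matrices, with scalar product

$$
\langle G,G'\rangle=\mathbb E\sum_y\overline{G_{0y}}\,G'_{0y}.
$$

On this space $[\mathsf H,\cdot]$ is bounded and self-adjoint. We identify stationary fields $f_x$ with diagonal matrices and write $\|f\|_p=(\mathbb E|f_0|^p)^{1/p}$.

The Néel state has $G=(1\pm\sigma)/2$, and $\mathcal K1=0$. Since $\mathcal K$ is bounded and has finite range, the limit $L\to\infty$ can be taken term by term in the power series in $t$. This gives

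$$
I_\infty(t)=\langle\sigma,e^{t\mathcal K}\sigma\rangle .
$$

Split the space into three orthogonal parts:

- the densities, which are the diagonal matrices;
- the currents, with entries $G_{x,x+1}=-G_{x+1,x}=if_x/\sqrt2$, which we identify with fields $f$;
- the remainder.

With $(\nabla f)_x=f_{x+1}-f_x$, direct computation gives

$$
\mathcal K=\begin{pmatrix}0&\sqrt2J\nabla^*&0\\-\sqrt2J\nabla&-\Gamma&-M^*\\0&M&-A\end{pmatrix}.
$$

Here $Mf$ is the symmetric matrix with zero diagonal whose nonzero entries above the diagonal are

$$
(Mf)_{x,x+1}=\frac{(e_x-e_{x+1})f_x}{\sqrt2},\qquad(Mf)_{x,x+2}=\frac{J(\nabla f)_x}{\sqrt2}.
$$

The operator $A$ is the compression of $\hat\gamma+i[\mathsf H,\cdot]$ to the remainder, so $\operatorname{Re}A\ge\Gamma$.

Two Schur complements give the Laplace transform of $I_\infty$:

$$
\hat I(z)=\langle\sigma,(z+\nabla^*R^{-1}\nabla)^{-1}\sigma\rangle,\qquad R(z)=\frac{z+\Gamma+M^*(z+A)^{-1}M}{2J^2}.\tag{6}
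$$

The operator $R$ acts as a resistance. For $\operatorname{Re}z\ge-\Gamma/2$ it obeys $\operatorname{Re}R\ge\Gamma/4J^2$. Transposition fixes the range of $M$ and conjugates $A$ to $A^*$, so $R(z)^*=R(\bar z)$. Since $\mathcal K$ preserves Hermitian matrices, $R_0=R(0)$ is real.

For small $\kappa>0$ we have $\|1-\kappa(z+A)\|\le q<1$, uniformly in $|z|\le\Gamma/2$. The same holds on Hilbert–Schmidt matrices for each fixed potential with $|e_x|\le2h$. Expand

$$
(z+A)^{-1}=\kappa\sum_{n\ge0}[1-\kappa(z+A)]^n .
$$

The $n$th term contributes $O(q^n)$ to the kernel $R_{xy}$ and vanishes for $|x-y|>n+3$. It is a polynomial in $z$ and in the potentials within distance $n+3$ of $x$. Using also Cauchy's estimate, we obtain for $|z|\le\Gamma/4$

$$
|R_{xy}(z)|\le Ke^{-c|x-y|},\qquad|R_{xy}(z)-R_{xy}(0)|\le K|z|e^{-c|x-y|}.\tag{7}
$$

The expansion also shows that $R_01$ and $R_0\sigma$ are *quasilocal*. By this we mean that they are bounded, and that changing the potentials at distance at least $d$ from $x$ changes their value at $x$ by at most $Ke^{-cd}$.

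Define

$$
\bar r=\langle1,R_01\rangle,\quad\tilde r=\langle\sigma,R_0\sigma\rangle,\quad\zeta=R_0\sigma-\tilde r\sigma,\quad\Sigma=\sum_x\mathbb E\,\zeta_0\zeta_x.\tag{8}
$$

Then $\bar r>0$. The field $\zeta$ has zero mean for each value of $\sigma_0$, and its covariance decays exponentially.

### B. Behavior at small frequency

Put $\Lambda=\nabla\nabla^*$ and $Q=(\Lambda+zR)^{-1}$. The Woodbury identity reads

$$
(z+\nabla^*R^{-1}\nabla)^{-1}=z^{-1}(1-\nabla^*Q\nabla).
$$

We have $\nabla\sigma=-2\sigma$ and $\Lambda\sigma=4\sigma$. Using $Q\Lambda=1-zQR$ gives $\hat I=\langle\sigma,QR\sigma\rangle$, and using $\Lambda Q=1-zRQ$ then gives

$$
\hat I(z)=\tfrac14\langle\sigma,R(z)\sigma\rangle-\tfrac z4\langle R(\bar z)\sigma,QR(z)\sigma\rangle.\tag{9}
$$

To estimate the last term, define

$$
N(f)=\inf\{\|a\|_2+|z|^{-1/2}\|b\|_4:\ f=\nabla a+b\}.
$$

Consider the sector $|\arg z|\le3\pi/4$, with $|z|$ small. Since $R_0$ is self-adjoint and strictly positive, and $R=R_0+O(|z|)$,

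$$
\operatorname{Re}\,e^{-\frac i2\arg z}\langle f,(\Lambda+zR)f\rangle\ge c\|f\|_z^2,\qquad\|f\|_z^2=\|\nabla f\|_2^2+|z|\|f\|_2^2 .
$$

Also $|\langle f',f\rangle|\le N(f')\|f\|_z$. By the Lax–Milgram theorem, $Q$ exists and

$$
|\langle f',Qf\rangle|\le K\,N(f')\,N(f).\tag{10}
$$

**Lemma 1.** *Suppose that $R(z)^*=R(\bar z)$, that $R_0$ is real with $\bar r>0$, that $R_01$ and $R_0\sigma$ are quasilocal, and that Eq. (7) holds. For small $z$ in the sector at which Eq. (10) holds,*

$$
\hat I(z)=\frac{\tilde r}4-\frac{\Sigma}{8\sqrt{\bar r}}\sqrt z+O(|z|^{2/3}).\tag{11}
$$

*Proof.* Let $f$ be quasilocal with zero mean given $\sigma_0$, and let $a_x$ be deterministic and summable. Changing $e_j$ changes $\sum_xa_xf_x$ by at most $c_j=K\sum_x|a_x|e^{-c|x-j|}$, and $\sum_jc_j^2\le K\sum_x|a_x|^2$. The bounded-differences inequality [13] gives a Gaussian tail with variance parameter of order $\sum_jc_j^2$. Hence

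$$
\Big\|\sum_xa_xf_x\Big\|_8\le K\Big(\sum_x|a_x|^2\Big)^{1/2}.\tag{12}
$$

Set $\phi=(\Lambda+z\bar r)^{-1}\zeta$, which is a convolution of $\zeta$. In the sector, $|2-2\cos k+z\bar r|\ge c(k^2+|z|)$ for $|k|\le\pi$. Plancherel's identity and Eq. (12) give

$$
\|\phi\|_8=O(|z|^{-3/4}),\qquad\|\nabla\phi\|_8=O(|z|^{-1/4}).
$$

Since $\zeta=\nabla(\nabla^*\phi)+z\bar r\phi$, it follows that $N(\zeta)=O(|z|^{-1/4})$. Since $\sigma=-\nabla\sigma/2$, Eq. (7) gives $N(R(z)\sigma-\zeta)=O(1)$, and likewise for $\bar z$. By Eq. (10), the last scalar product in Eq. (9) equals $\langle\zeta,Q\zeta\rangle+O(|z|^{-1/4})$.

Now $Q\zeta=\phi-Qy$, with $y=z(R-\bar r)\phi$. To bound $y$, put $\omega=R_01-\bar r$. Then

$$
(R-\bar r)\phi=\omega\phi+\beta,\qquad\beta_x=\sum_jR_{xj}(0)(\phi_j-\phi_x)+((R-R_0)\phi)_x ,
$$

and $\|\beta\|_4=O(|z|^{-1/4})$. For an integer $\ell$, define

$$
\omega'_x=\frac1\ell\sum_{j=0}^{\ell-1}\omega_{x+j},\qquad\chi_x=\frac1\ell\sum_{j=0}^{\ell-1}\sum_{i=0}^{j-1}\omega_{x+i}.
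$$

Then $\omega=\omega'-\nabla\chi$ and $|\chi|\le K\ell$, while Eq. (12) gives $\|\omega'\|_8\le K\ell^{-1/2}$. The discrete product rule yields

$$
y_x=-z\nabla(\chi\phi)_x+z\big[\omega'_x\phi_x+\chi_{x+1}(\nabla\phi)_x+\beta_x\big].
$$

Therefore $N(y)\le K(\ell|z|^{1/4}+\ell^{-1/2}|z|^{-1/4})$. Choosing $\ell=\lceil|z|^{-1/3}\rceil$ gives $N(y)=O(|z|^{-1/12})$, and so $\langle\zeta,Qy\rangle=O(|z|^{-1/3})$.

Finally, the spectral density of $\zeta$ is smooth and even, so it equals $\Sigma+O(k^2)$. Thus

$$
\langle\zeta,\phi\rangle=\int_{-\pi}^\pi\frac{dk}{2\pi}\,\frac{\Sigma+O(k^2)}{2-2\cos k+z\bar r}=\frac\Sigma{2\sqrt{z\bar r}}+O(1).
$$

Substitution in Eq. (9) proves the lemma. ∎

We now invert the Laplace transform. The operator $\mathcal K$ is bounded and dissipative. For $z\ne0$ with $\operatorname{Re}z\ge-\Gamma/2$, the operator $z-\mathcal K$ is invertible whenever $\Lambda+zR$ is. This is the case in the sector near zero. It is also the case for $z=i\nu\ne0$, because the imaginary part of $\Lambda+i\nu R$ is the definite operator $\nu\operatorname{Re}R$.

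By compactness, the spectrum outside a small disc lies a positive distance to the left of the imaginary axis. The inversion contour can therefore be deformed into two short segments $\arg z=\pm3\pi/4$, closed by a curve on which $\operatorname{Re}z\le-c$.

The closing curve and the constant in Eq. (11) give exponentially small terms. The inverse transform of $-\sqrt z$ is $t^{-3/2}/(2\sqrt\pi)$, and the remainder gives $O(t^{-5/3})$. This proves Eq. (1) and the identity

$$
\int_0^\infty I_\infty(t)\,dt=\tilde r/4 .
$$

### C. The amplitude does not vanish

Fix $\sigma_0=1$ and put $Z_n=\sum_{x=1}^n(R_0\sigma)_x$, so that $\Sigma=\lim_{n\to\infty}n^{-1}\operatorname{Var}Z_n$.

Consider the periodic potential $e_x=\lambda p_x$, where $p$ repeats the pattern $(1,1,0,0)$. The average of $R_0\sigma$ over a period is

$$
\Phi(\lambda)=\frac1{2J^2}\langle M1,A^{-1}M\sigma\rangle,
$$

where the scalar product is now also an average over a period. The operator $A$ is affine in $\lambda$, and $\|A^{-1}\|\le1/\Gamma$ for all real $\lambda$. Hence $\Phi$ is real analytic on $\mathbb R$. Also $\Phi(0)=0$, because $M1=0$ at $\lambda=0$.

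We show that $\Phi$ is not identically zero by taking $\lambda$ large. We have $M1=\lambda m$ and $M\sigma=\lambda m'+O(1)$. Here $m$ and $m'$ are symmetric nearest-neighbor matrices, with entries $(p_x-p_{x+1})/\sqrt2$ and $\sigma_x(p_x-p_{x+1})/\sqrt2$.

The commutator of the potential with $m'$ is a current, which the compression removes. Hence $Am'=\Gamma m'+B$, where $B$ is independent of $\lambda$ and has entries only at distance two. Since $p_x\ne p_{x+2}$, there is a matrix $B'$ of the same form with $i[p,B']=B$. Then $AB'=\lambda B+O(1)$, so $A^{-1}B=O(1/\lambda)$ and $A^{-1}m'\to m'/\Gamma$. It follows that

$$
\frac{\Phi(\lambda)}{\lambda^2}\to\frac1{8J^2\Gamma}\sum_{x=1}^4\sigma_x(p_x-p_{x+1})^2\ne0 ,
$$

since the two nonzero terms have the same sign. By analyticity, $\Phi(\lambda)\ne0$ for some $0<\lambda<2h$.

Divide $\{1,\dots,n\}$ into blocks of length $\ell$, a multiple of four. On one block, replace the zero potential by this periodic one. By quasilocality, $Z_n$ changes by $\ell\Phi(\lambda)+O(1)$, uniformly in $n$ and in the potential outside the block. Fix $\ell$ so large that the first term dominates.

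The series in Sec. IV A shows that $Z_n$ is continuous in the block variables, with the same uniformity. The change therefore stays bounded away from zero on neighborhoods of the two patterns, and these neighborhoods have positive probability. Hence $\operatorname{Var}\mathbb E[Z_n\mid\text{block}]\ge c$ for each block.

Centered conditional expectations on disjoint blocks are orthogonal. Thus $\operatorname{Var}Z_n\ge c\lfloor n/\ell\rfloor$, and $\Sigma>0$.

### D. The integrated relaxation time

The upper bound in Eq. (2) follows from Eq. (6), since $\|A^{-1}\|\le1/\Gamma$ and $\|M\sigma\|^2=\frac83h^2+4J^2$.

For the lower bound we use two known results.

- *Localization* [14]. For every $h>0$, the operator $\mathsf H$ almost surely has simple pure point spectrum. Its real normalized eigenfunctions satisfy $\mathbb E\sum_\psi|\psi(0)\psi(y)|\le Ke^{-c|y|}$.
- *Spectral averaging* [15]. Let $\mu_k$ be the spectral measure of $\mathsf H$ at site $k$. With all other potentials fixed, the integral of $\mu_k$ over $e_k\in\mathbb R$ is Lebesgue measure.

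Define

$$
G=\sum_\psi\Big(\sum_x\sigma_x\psi(x)^2\Big)|\psi\rangle\langle\psi| .
$$

This is the time average of $\sigma$ under the noiseless dynamics. By the mean ergodic theorem it is the orthogonal projection of $\sigma$ onto the kernel of $[\mathsf H,\cdot]$. Since $|G_{0y}|\le1$, localization gives $\mathbb E\sum_y|y||G_{0y}|^2<\infty$.

For $z>0$, let $X=(z-\mathcal K)^{-1}\sigma$. Then

$$
\hat I(z)=\langle X,(z+\hat\gamma)X\rangle,\qquad\|G\|^2=\langle G,\sigma\rangle=\langle G,(z+\hat\gamma)X\rangle .
$$

Apply the Cauchy–Schwarz inequality and let $z\to0$:

$$
\int_0^\infty I_\infty\,dt\ge\frac{\|G\|^4}{\Gamma\,\mathbb E\sum_y|y||G_{0y}|^2}.
$$

It remains to show that $G\ne0$. Fix an energy $E$. Suppose that $\psi\in\ell^2$ has $\psi(0)=1$ and solves the eigenvalue equation at all $x\ne0$. A square-summable solution on a half-line is unique up to a factor. The case $\psi(\pm1)=0$ would fix $e_{\pm2}$ in terms of the more distant potentials, so it has probability zero. Otherwise

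$$
\psi(\pm1)=\frac J{E-e_{\pm1}-b_\pm},\qquad\sigma_0\sum_x\sigma_x\psi(x)^2=1+a_+\psi(1)^2+a_-\psi(-1)^2,
$$

where $a_\pm$ and $b_\pm$ depend only on the $e_x$ with $|x|\ge2$. Since $e_{\pm1}$ have densities, the last expression vanishes with probability zero.

The set of energies at which it vanishes does not depend on $e_0$. By spectral averaging, this set almost surely has $\mu_0$-measure zero. Thus $G\ne0$, and Theorem 1 is proved. ∎

## V. Strong disorder, with and without interactions

In this section we set $h=1$ and $\epsilon=J$, so that $\Gamma=g$ and $1/\tau=g\epsilon^2$.

Ordinary second-order perturbation theory is not enough here. The coherent errors must be smaller than $g\epsilon^2$, although $g$ may be far smaller than $\epsilon$. We first dress observables so that they almost commute with $H_0$, in the spirit of Refs. [16,17]. We then add corrections for the noise, following the perturbed test function method [18].

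### A. Dressed observables

**Lemma 2.** *Fix $\ell_0$ and $p>0$, and let $W$ be an interval of at most $\ell_0$ sites. Under the hypotheses of Theorem 2, the following holds for $\epsilon\le\epsilon_0$, with probability at least $1-p$. The rates of the bonds touching $W$ are at most $K$, and there is a linear map $f\mapsto f^\sharp$ such that*

$$
\|f^\sharp-f\|+\|\tau\mathcal Lf^\sharp-\mathcal Gf\|\le K\epsilon\|f\| .
$$

*The map is defined on real functions of the occupations in $W$, and in case (A) on linear functions only. The constants $K$ and $\epsilon_0$ depend only on $\ell_0$ and $p$.*

*Proof.* Take $\|f\|\le1$. Let $W_m$ be $W$ enlarged by $2m$ sites on each side. It has at most $\ell_m=\ell_0+4m$ sites.

*Energy denominators.* If $\eta\ne\eta'$ differ only in $W_m$, then

$$
\Delta_{\eta\eta'}:=U(\eta)-U(\eta')=2\sum_k\delta_ku_k+vj,\qquad|j|\le\ell_m+1 .
$$

There are at most $3^{\ell_m}(2\ell_m+3)$ such expressions. Each has modulus below $\alpha$ with probability at most $\alpha/2$. For a small $a=a(p)$, a union bound shows that, with probability at least $1-p/2$,

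$$
|\Delta_{\eta\eta'}|\ge a\,4^{-\ell_m}\quad\text{for all }m\ge1\text{ and all such pairs}.\tag{13}
$$

We assume this event, which also bounds the rates.

We will use the following fact. If an operator acts on $\ell$ sites, multiplying its entries by numbers of modulus at most $1$ increases its norm by at most a factor $2^\ell$. This follows by comparison with the Hilbert–Schmidt norm.

The first step is to construct $\tilde f=f+X_1+X_2+X'$, with $X_2$ supported in $W_2$, such that

$$
(X_1)_{\eta\eta'}=-\frac{[T,f]_{\eta\eta'}}{\Delta_{\eta\eta'}},\qquad X_2=O(\epsilon^2),\qquad X'=O(\epsilon^3),
$$

$$
\mathcal DX'=O(g\epsilon^3),\qquad[H_0,\tilde f]=O(g\epsilon^3).\tag{14}
$$

*Dressing in case (B).* Put $X_0=f$. Let $X_m$ have zero diagonal and solve $[U,X_m]=-[T,X_{m-1}]$.

This recursion is solvable at every order. If $X_{m-1}$ is real and symmetric, its commutator with $T$ is antisymmetric and so has zero diagonal. Division by $\Delta_{\eta\eta'}$ then gives a real symmetric $X_m$. Each of these two operations enlarges the support by one site on each side, so $X_m$ is supported in $W_m$.

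By Eq. (13), $\|X_m\|\le\epsilon a^{-1}16^{\ell_m}\|X_{m-1}\|$. Using also $\Gamma_{\eta\eta'}\le g\ell_m^3$, we obtain

$$
\|X_m\|+g^{-1}\|\mathcal DX_m\|+\epsilon^{-1}\|[T,X_m]\|\le(K\epsilon)^me^{6m^2}.
$$

Stop at $n=\lfloor\frac1{24}\ln(1/\epsilon)\rfloor$, and put $X'=\sum_{m=3}^nX_m$. Up to this order, the ratio of successive bounds is at most $K\epsilon^{1/2}\le1/2$. This gives the estimates on $X'$ and $\mathcal DX'$. The commutator telescopes, and for small $\epsilon$ condition (B) gives

$$
\|[H_0,\tilde f]\|=\|[T,X_n]\|\le(K\epsilon^{3/4})^n\le\epsilon^{n/2}\le g\epsilon^3 .
$$

*Dressing in case (A).* By linearity it suffices to treat $f=n_k$ for each $k\in W$. We use an exact eigenfunction, controlled by fractional moments [19].

For an energy $E$, define $m_{L+1}=0$ and, for $x,y>k$,

$$
m_y=\frac1{E-e_y-\epsilon^2m_{y+1}},\qquad\varphi_E(x)=\prod_{y=k+1}^x\epsilon m_y .
$$

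Define $\varphi_E$ symmetrically for $x<k$, and put $\varphi_E(k)=1$. If no denominator vanishes, any eigenfunction of energy $E$ that is nonzero at $k$ is proportional to $\varphi_E$.

Call $E$ *good* if no denominator vanishes and $|\varphi_E(x)|\le(b\epsilon)^{|x-k|}$ for all $x$, where $b$ is a large constant. This property does not depend on $e_k$.

Averaging $|m_y|^{1/2}$ over $e_y$ alone gives at most $\sqrt2$. Averaging successively outwards from $k$ gives $\mathbb E|\varphi_E(x)|^{1/2}\le(2\epsilon)^{|x-k|/2}$. By Markov's inequality and a sum over $x$, each fixed $E$ is bad with probability $O(b^{-1/2})$.

The spectrum lies in $[-4,4]$, so spectral averaging gives $\mathbb E\mu_k(\text{bad energies})=O(b^{-1/2})$. Since $\mu_k$ has total mass one, a good eigenvalue with $\mu_k(\{E\})>0$ exists with probability $1-O(b^{-1/2})$. Choose $b$ so that this holds for all $k\in W$ with probability at least $1-p/2$.

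The eigenvalue equations at $k$ and $k\pm1$, together with Eq. (13), give

$$
E=e_k+O(\epsilon^2),\qquad\varphi_E(k\pm1)=\frac\epsilon{e_k-e_{k\pm1}}+O(\epsilon^3).
$$

The operator $\tilde f=\sum_{x,y}\varphi_E(x)\varphi_E(y)c_x^\dagger c_y$ commutes exactly with $H_0$. Group its terms by the value of $|x-k|+|y-k|$. The values $0$ and $1$ give $f+X_1$, up to nearest-neighbor terms of order $\epsilon^3$. The value $2$ defines $X_2$. All other terms go into $X'$. Their sum converges geometrically, and $\gamma_{xy}\le g|x-y|$, so Eq. (14) holds for every $g$.

*Noise corrections.* Write $\mathcal L=\mathcal L_0+\mathcal L_1$, with $\mathcal L_1=i[T,\cdot]$. The map $\mathcal L_0$ multiplies matrix elements by $i\Delta_{\eta\eta'}-\Gamma_{\eta\eta'}$. By Eq. (13), it has a bounded inverse on off-diagonal operators supported in $W_2$.

Since $\mathcal Df=0$ and $\mathcal DX_1=-gX_1$, Eq. (14) gives

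$$
\mathcal L\tilde f=-gX_1+\mathcal DX_2+O(g\epsilon^3).
$$

Put $Y_1=g\mathcal L_0^{-1}X_1=O(g\epsilon)$. Let $Z=O(g\epsilon^2)$ be the off-diagonal part of $\mathcal L_1Y_1+\mathcal DX_2$, and put $Y_2=-\mathcal L_0^{-1}Z$. Then $\mathcal L_1Y_2=O(g\epsilon^3)$, and $\mathcal DX_2$ has no diagonal part. Hence $f^\sharp=\tilde f+Y_1+Y_2$ satisfies $f^\sharp=f+O(\epsilon)$ and

$$
\mathcal Lf^\sharp=\operatorname{diag}(\mathcal L_1Y_1)+O(g\epsilon^3).
$$

Finally, summing over the configurations $\eta'$ reached from $\eta$ by one hop,

$$
(\mathcal L_1Y_1)_{\eta\eta}=2\epsilon\sum_{\eta'}\operatorname{Im}(Y_1)_{\eta\eta'}=2g\epsilon^2\sum_{\eta'}\frac{f(\eta')-f(\eta)}{g^2+\Delta_{\eta\eta'}^2}=\frac{(\mathcal Gf)(\eta)}\tau .
$$

This proves the lemma. ∎

### B. The classical limit

We now prove Theorem 2. Fix a site $k$, and let $W=[k-d,k+d]\cap[1,L]$. Let $\mathcal G_W$ retain the bonds $b$ for which $\{b-1,\dots,b+2\}\cap[1,L]\subset W$. Put $f_s=e^{s\mathcal G_W}\eta_k$. This function depends only on the occupations in $W$, takes values in $[0,1]$, and is linear when $V=0$.

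We first show that

$$
\beta_d:=\sup_{s\le S}\|(\mathcal G-\mathcal G_W)f_s\|\to0\quad\text{in probability as }d\to\infty,\tag{15}
$$

uniformly in $k$, $L$, $g$ and $v$.

Let $\bar w_b=\max_\eta w_b(\eta)$. Equation (3) gives $\mathbb P(\bar w_b>w)\le Kw^{-1/2}$, uniformly in $g$ and $v$. Construct the process from Poisson clocks of rates $\bar w_b$, accepting each ring with probability $w_b(\eta)/\bar w_b$.

Call a site *frozen* if neither adjacent clock rings before time $S$. No information crosses a frozen site. Under the joint law of clocks and disorder, sites spaced by three are frozen independently, each with probability at least some $q(S)>0$.

At most four bonds contribute to Eq. (15), and they alter only the two outermost sites at an end of $W$. Each contribution is at most $\bar w_b$ times the probability that no frozen site separates those sites from $k$. The disorder average of this probability is at most $(1-q)^{\lfloor(d-2)/3\rfloor}$. This proves Eq. (15).

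On the event of Lemma 2, for $0\le s'\le s\le S$,

$$
\frac d{ds'}\langle f^\sharp_{s-s'}\rangle_{s'\tau}=\big\langle\tau\mathcal Lf^\sharp_{s-s'}-(\mathcal G_Wf_{s-s'})^\sharp\big\rangle_{s'\tau}=\langle(\mathcal G-\mathcal G_W)f_{s-s'}\rangle_{s'\tau}+O(\epsilon).
$$

Integration gives

$$
\sup_{s\le S}\big|\langle n_k\rangle_{s\tau}-f_s(\text{Néel})\big|\le S\beta_d+O(\epsilon).\tag{16}
$$

The classical mean occupation obeys the same bound, without the $O(\epsilon)$ term. Both occupations lie in $[0,1]$. Take $d$ large, then $p$ small, then $\epsilon$ small. The expected supremum of their difference becomes arbitrarily small, uniformly in $k$ and the other parameters. Averaging over $k$ proves Theorem 2. ∎

### C. The scaling function

For fixed $d$, the function $s\mapsto f_s(\text{Néel})$ depends on finitely many $u_x$. For almost all their values, it is continuous in $(g,v)$ at $(0,0)$, uniformly for $s\le S$. Apply the law of large numbers to the staggered average of these functions, and then let $d\to\infty$ using Eq. (15).

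This shows that $F$ exists and is continuous, with $F(0)=1$. It also shows that $I_{\rm cl}\to F$ in probability, uniformly on $[0,S]$, as $L\to\infty$ and $g,v\to0$.

At $v=0$ the mean occupations evolve with the generator $-\nabla^*r^{-1}\nabla$, where

$$
r_x=\tfrac12g^2+2(u_x-u_{x+1})^2 .
$$

This generator is symmetric, so $I_{\rm cl}$ is a positive mixture of decaying exponentials. Hence $F$ is completely monotone.

For $g>0$, the Laplace transform of the infinite-volume imbalance $F_g$ has the form (6), with $R$ equal to multiplication by $r$. We apply Lemma 1 for real $z>0$. All its assumptions are immediate except Eq. (10), which we need uniformly as $g\to0$.

Let $m=\max_{0\le j\le4}r_j$. Then $\mathbb P(m<\alpha)\le K\alpha^{5/2}$, so $\mathbb Em^{-2}\le K$. For any field $f$,

$$
|f_0|\le m^{-1/2}\Big(\sum_{j=0}^4r_j|f_j|^2\Big)^{1/2}+\sum_{j=0}^3|(\nabla f)_j| .
$$

For $z\le1$, Hölder's inequality now gives

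$$
|\langle b,f\rangle|\le Kz^{-1/2}\|b\|_4\,\langle f,(\Lambda+zr)f\rangle^{1/2}.
$$

The corresponding bound for $\langle\nabla a,f\rangle$ is immediate. Since $\Lambda+zr$ is positive, Eq. (10) follows with a constant independent of $g$.

Equation (11) therefore holds uniformly in $g\in(0,1]$. The window approximation gives $F_g\to F$ as $g\to0$, so by dominated convergence Eq. (11) holds for $\hat F$. At $g=0$, the moments $\mathbb Eu^2=1/3$ and $\mathbb Eu^4=1/5$ give

$$
\bar r=\tilde r=\frac43,\qquad\Sigma=\operatorname{Var}r_0-2\operatorname{Cov}(r_0,r_1)=\frac{112}{45}-\frac{32}{45}=\frac{16}9 .
$$

Thus

$$
\hat F(z)=\frac13-\frac{\sqrt z}{3\sqrt3}+O(z^{2/3}).
$$

Monotone convergence gives $\int_0^\infty F=1/3$. The decreasing function $P(s)=\int_s^\infty F$ then has Laplace transform asymptotic to $z^{-1/2}/(3\sqrt3)$. Karamata's Tauberian theorem and the monotone density theorem [20] give $P(s)\sim s^{-1/2}/(3\sqrt{3\pi})$. Since $F=-P'$ is also monotone, a second application of the monotone density theorem gives the tail in Eq. (4).

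A completely monotone function going from $1$ to $0$ is strictly decreasing. The uniform convergence of $I(s\tau)$ to $F(s)$ therefore implies convergence of the threshold time. This is Eq. (5), and Theorem 3 is proved. ∎

## VI. Experimental implications

Ref. [8] proposed measuring $t^*$ while tuning $\xi$ in a quantum gas microscope. Theorem 3 gives that experiment a prediction with no fitting parameter. At strong disorder, all curves should collapse when plotted against $J^2\gamma(1-e^{-1/\xi})t/h^2$. The limiting curve has area $1/3$ and tail amplitude $1/(6\sqrt{3\pi})\approx0.054$.

The derivation also shows what is being measured. The factor $h^2/J^2$ is the inverse square of the mixing amplitude between neighboring sites. In this regime $t^*$ therefore determines $h/J$ directly, and gives the localization length only through its dependence on $h/J$. The tails are bulk properties, and in a finite open chain they eventually give way to boundary contributions [9].

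## VII. Summary

We have determined how correlated classical noise destroys the memory of a charge density wave. At strong disorder, the Anderson and weakly interacting chains share one scaling function and the relaxation time (5), which is linear in $\xi$ for large $\xi$. For the Anderson chain at every disorder strength, the integrated relaxation time is of order $\xi$ and the imbalance has a nonzero $t^{-3/2}$ tail.

Two questions remain open for the interacting chain. Our scaling law does not cover correlation lengths beyond condition (B). We have also proved the algebraic tail only for its scaling function, and not at fixed disorder.
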